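# Minimax estimation of doubly robust functionals without higher order influence functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Robins, Li, Tchetgen and van der Vaart (2008): doubly robust functionals can be estimated at the minimax rate when the covariate density is unknown and only slightly smooth. The estimator is the ordinary doubly robust one with a single correction term. Its analysis needs only piecewise polynomial approximation and the law of total variance. The proof also works under a strictly weaker smoothness condition than the original.

## 1. Setting, known results, and what is new

### The model

We observe $n$ independent copies of $O$, which includes a covariate $X\in[0,1]^d$ with density $f$. Given known real functions $H_1,\dots,H_4$ of $O$, put
$$H(u,v)=H_1u(X)v(X)+H_2u(X)+H_3v(X)+H_4,\qquad g(x)=f(x)E[H_1\mid X=x].$$
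Fix positive constants $\beta_b,\beta_p,\beta_g,\sigma,C_0$. The model consists of the laws for which there are functions $b,p$ such that:

* **(A1)** $E[H_1b(X)+H_3\mid X]=0$ and $E[H_1p(X)+H_2\mid X]=0$.
* **(A2)** $b,p,g$ lie in Hölder balls of radius $C_0$ and exponents $\beta_b,\beta_p,\beta_g$, and $g\ge\sigma$.
* **(A3)** $f(x)E[H_l^2\mid X=x]\le C_0$ for $l=1,2,3$, and $EH_4^2\le C_0$.

The target is $\psi=EH(b,p)$. If instead $g\le-\sigma$, change the sign of every $H_l$. Examples include the expected conditional covariance and the mean of an outcome missing at random.

This is the class studied in [1]. There, (A1) is expressed by requiring $H(b,p)-\psi$ to be an influence function. To recover (A1), differentiate $\psi$ along a path $p+tw$ with $b$ fixed and score $\dot\ell$. The derivative is $E[H(b,p)\dot\ell]+E[(H_1b(X)+H_3)w(X)]$, so the second term vanishes for a dense set of $w$. The other equation is symmetric. Condition (A3) spells out the moment bounds left implicit in the variance calculations of [1].

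### Known results

Write
$$\beta=\frac{\beta_b+\beta_p}2,\qquad \varepsilon_n=\max\{n^{-1/2},\,n^{-4\beta/(d+4\beta)}\},\qquad \beta^*=\max(\beta_b,\beta_p)\,\frac{d-4\beta}{d+4\beta}.$$
The main theorem of [1] says that $\psi$ can be estimated at rate $\varepsilon_n$ whenever
$$\frac{\beta_g}{1+2\beta_g/d}>\beta^*. \tag{1}$$
For $\beta<d/4$ this is Theorem 4.6 of [1], and (1) is its condition (4.1) rearranged. For $\beta\ge d/4$, condition (1) is automatic and the result is in Section 4 of [1], which also gives an asymptotically linear estimator when $\beta>d/4$. Matching lower bounds for the two examples above are in [2].

The proof of Theorem 4.6 is deferred in [1] to a technical report. The simplest proof I know under (1) is that of [3], written for missing data. Both use truncated higher order influence functions.

Other arguments cover parts of the range. For $\beta>d/4$, empirical higher order influence functions remove the need for smoothness of $g$ [4]. Undersmoothed estimates from separate subsamples give the root-$n$ rate for certain functionals [5]. They also give the slower minimax rate when the density is known or sufficiently smooth [6, 7]. This account is from memory, as I could not search the literature.

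### The result

**Theorem.** *Suppose that*
$$\beta_g>\beta^*. \tag{2}$$
*There are an estimator $\hat\psi$ and constants $C,\eta>0$ such that the following hold for all large $n$, uniformly over the model.*

**(a)** *With probability at least $1-Cn^{-\eta}$ over a pilot subsample,*
$$E[(\hat\psi-\psi)^2\mid\text{pilot}]\le C\varepsilon_n^2.$$
*Given the pilot, $\hat\psi$ can be taken to be a U-statistic of fixed order.*

**(b)** *The interval $\hat\psi\pm\varepsilon_n\sqrt{C/\alpha}$ covers $\psi$ with probability at least $1-\alpha-Cn^{-\eta}$.*

**(c)** *If $\beta>d/4$, a cross-fitted version of the estimator equals $n^{-1}\sum_{i=1}^nH(b,p)(O_i)+o_P(n^{-1/2})$.*

Since (1) implies (2), this contains the theorem of [1]. The main contribution is the proof, but (2) is also strictly weaker when $\beta<d/4$. For $\beta_b=\beta_p=d/8$, it requires $\beta_g>d/24$ in place of $\beta_g>d/22$. It also covers equality in (1), where [1] loses a factor $\log n$.

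**The idea.** The expression $H(u,v)$ is affine in each argument. If $u$ and $v$ are independent estimates, only their *means* affect the bias. We therefore build noisy estimates with very accurate means, by repeating one linear correction on fresh data. A single variance inequality, preserved at every step, controls the noise.

## 2. Tools

The norm $\|\cdot\|$, inner product $\langle\cdot,\cdot\rangle$ and integrals refer to Lebesgue measure on $[0,1]^d$. Constants in $\lesssim$ depend only on $d$ and the constants of the model.

We split the sample into a fixed number of disjoint *blocks*, each of size $\asymp n$. The number needed depends only on $d$ and the exponents. The symbol $\mathbb P$ denotes the average over one block. *Fresh* means computed from blocks not used before.

Put $h_1=g$, $h_2=-pg$ and $h_3=-bg$. These functions are bounded. By (A1) and (A3), for nonrandom $w$ and $l=1,2,3$,
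$$E[H_lw(X)]=\langle h_l,w\rangle,\qquad E[H_l^2w(X)^2]\lesssim\|w\|^2. \tag{3}$$
Hence, for bounded nonrandom $u,v$,
$$EH(u,v)-\psi=\int(u-b)(v-p)g. \tag{4}$$
If $F$ is a random function independent of the block, conditioning on $F$ and using (3) gives
$$\operatorname{Var}\mathbb P[H_lF(X)]\lesssim \frac{E\|F\|^2}n+\operatorname{Var}\langle F,h_l\rangle. \tag{5}$$

### Piecewise polynomials

Let $q=2^d$. For $k$ a power of $q$, divide $[0,1]^d$ into $k$ congruent cubes. Let $V_k$ be the space of functions that are polynomials of degree at most $\lceil\max(\beta_b,\beta_p,\beta_g)\rceil$ on each cube. These spaces increase with $k$.

Let $K_k$ be the orthogonal projection onto $V_k$. Rescaling a fixed orthonormal polynomial basis to each cube shows that its kernel $K_k(x,y)$ is $O(k)$ and vanishes unless $x,y$ share a cube. Therefore
$$\|K_k(x,\cdot)\|^2\lesssim k,\qquad \|K_kw\|_\infty\lesssim\|w\|_\infty,\qquad \|h-K_kh\|_\infty\lesssim k^{-\beta_h/d}\quad(h=b,p,g). \tag{6}$$
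The third bound follows from the second by subtracting a Taylor polynomial of $h$ on each cube.

For a function $Z$ of the observation, define the empirical projection
$$\hat K_k[Z](x)=\mathbb P[K_k(x,X)Z].$$
It is a random element of $V_k$.

### Stable random functions

For a random function $F$, write $EF$ for its pointwise mean and put $\|F\|_*=\sup_x(EF(x)^2)^{1/2}$. For independent $F,G$ we have $\|FG\|_*\le\|F\|_*\|G\|_*$.

Call $F$ **stable** if $\|F\|_*$ is finite and
$$\|EF\|_\infty\lesssim1,\qquad \operatorname{Var}\langle F,w\rangle\lesssim\frac{\|w\|^2}n\quad\text{for all nonrandom }w\in L_2.$$
Uniformly bounded nonrandom functions are stable. So are sums and differences of boundedly many stable functions, independent or not. If $F\in V_k$ is stable, then $F(x)=\langle F,K_k(x,\cdot)\rangle$, so (6) gives
$$\operatorname{Var}F(x)\lesssim k/n,\qquad\|F\|_*^2\lesssim1+k/n. \tag{7}$$

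**Lemma 1.** *If $F,G$ are independent and stable, then*
$$\operatorname{Var}\langle FG,w\rangle\lesssim\big(\|G\|_*^2+\|EF\|_\infty^2\big)\|w\|^2/n.$$
*In particular, $FG$ is stable if $\|G\|_*\lesssim1$.*

*Proof.* Conditioning on $G$, the variance equals
$$E\operatorname{Var}(\langle F,Gw\rangle\mid G)+\operatorname{Var}\langle G,w\,EF\rangle\lesssim\big(E\|Gw\|^2+\|w\,EF\|^2\big)/n.\qquad\square$$

**Lemma 2.** *Let $F$ be stable and independent of the block, with $\|F\|_*\lesssim1$. For $l=1,2,3$, the function $T=\hat K_k[H_lF(X)]$ has mean $K_k(h_l\,EF)$ and is stable, uniformly in $k$.*

*Proof.* The formula for the mean and the finiteness of $\|T\|_*$ follow from (3). The mean is bounded by (6). Since $\langle T,w\rangle=\mathbb P[H_lF(X)(K_kw)(X)]$, inequality (5) gives
$$\operatorname{Var}\langle T,w\rangle\lesssim E\|F\cdot K_kw\|^2/n+\operatorname{Var}\langle F,h_lK_kw\rangle\lesssim\|K_kw\|^2/n\le\|w\|^2/n.\qquad\square$$

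Every function called stable below is built by a bounded number of these operations, so all constants remain uniform.

## 3. Estimates with accurate means

### Parameters

Put $a=\beta_b/d$, $c=\beta_p/d$, $\gamma=\beta_g/d$ and $s=a+c$. By symmetry, assume $a\le c$. Let
$$\rho=\max\Big\{0,\frac{1-2s}{1+2s}\Big\}.$$
Condition (2) says $\gamma>c\rho$. We can therefore fix $\lambda\in(0,1)$ with $\gamma>(s-\lambda a)\rho$.

Let $k_0$ be the largest power of $q$ not exceeding $\min(n,n^{2/(1+2s)})$, and set
$$L=\lfloor\rho\log_qn\rfloor,\qquad k_i=q^ik_0\quad(0\le i\le L).$$
If $s\ge1/2$, then $L=0$. If $s<1/2$, then $k_0\asymp n$ and $q^L\asymp n^\rho$. In both cases $k_L\asymp n^{2/(1+2s)}$, and
$$k_L^{-s}\lesssim\varepsilon_n,\qquad q^L/n\lesssim\varepsilon_n^2. \tag{8}$$
The choice of $\lambda$ gives
$$(1+L^2)\,k_0^{-\gamma}\lesssim q^{-(s-\lambda a)L}\le q^{-cL}\le q^{-aL}. \tag{9}$$

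### Step 1: a crude pilot

On the pilot block compute $T=\hat K_k[H_1]$ with $k\asymp n^{1/4}$, and put $\tilde g=\max(T,\sigma)$. By (6) and Cauchy–Schwarz, $\|w\|_\infty\lesssim\sqrt k\,\|w\|$ for $w\in V_k$. Lemma 2 and (7) then give
$$E\|\tilde g-g\|_\infty\le E\|T-g\|_\infty\lesssim k/\sqrt n+k^{-\gamma}\lesssim n^{-2\eta},\qquad \eta=\min(1,\gamma)/8.$$
By Markov's inequality, $\|\tilde g-g\|_\infty\le n^{-\eta}$ with probability $1-O(n^{-\eta})$.

**From now on we condition on a pilot block for which this bound holds.** Thus $1/\tilde g$ is a bounded nonrandom function.

### Step 2: estimates of $g$ and $1/g$

Let $\hat g=\hat K_{k_0}[H_1]$. By Lemma 2, (6) and (7),
$$\hat g\text{ is stable},\qquad\|\hat g\|_*\lesssim1,\qquad\|E\hat g-g\|_\infty\lesssim k_0^{-\gamma}. \tag{10}$$
Starting from $R=0$, repeat the update
$$R^+=R+(1-\hat gR)/\tilde g$$
$\lceil\gamma/\eta\rceil$ times, each time with a fresh copy of $\hat g$. Call the result $\hat r$.

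By Lemma 1, each update preserves stability and the bound $\|R\|_*\lesssim1$. By independence,
$$1-E\hat g\,ER^+=(1-E\hat g/\tilde g)(1-E\hat g\,ER).$$
The first factor is uniformly $O(k_0^{-\eta})$, so $\|1-E\hat g\,E\hat r\|_\infty\lesssim k_0^{-\gamma}$. Together with (10), this gives
$$\hat r\text{ is stable},\qquad\|\hat r\|_*\lesssim1,\qquad\|1-g\,E\hat r\|_\infty\lesssim k_0^{-\gamma}. \tag{11}$$

### Step 3: estimates of $b$ and $p$

Let $F\in V_{k_0}$ be stable, so that $\|F\|_*\lesssim1$ by (7). For $k\ge k_0$, use a fresh copy of $\hat r$ and a further fresh block to form
$$U_kF=F-\hat K_k\big[\hat r(X)\{H_1F(X)+H_3\}\big]\in V_k.$$
By Lemmas 1 and 2, $U_kF$ is stable and has mean $EF-K_k[g\,E\hat r\,(EF-b)]$. Since $EF\in V_k$, we can rewrite this as
$$E[U_kF]-K_kb=K_k\big[(1-g\,E\hat r)(EF-b)\big].$$
By (6) and (11),
$$\|E[U_kF]-b\|_\infty\lesssim k^{-a}+k_0^{-\gamma}\|EF-b\|_\infty. \tag{12}$$

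Start from $0$ and apply $U_{k_0}$ a total of $\lceil a/\gamma\rceil$ times. By (12), the result is a stable $F\in V_{k_0}$ with $\|EF-b\|_\infty\lesssim k_0^{-a}$.

Now take one more step at every resolution:
$$\hat b_i=U_{k_i}F\qquad(0\le i\le L).$$
In this step, use the same copy of $\hat r$ and the same block for all $i$, so that the number of blocks stays fixed. By (12) and (9), the bias of $\hat b_i$ is $O(k_i^{-a}+k_0^{-\gamma}k_0^{-a})=O(k_i^{-a})$.

Construct $\hat p_0,\dots,\hat p_L$ in the same way from fresh blocks, with $H_2$ and $c$ in place of $H_3$ and $a$. We obtain two independent families of stable functions $\hat b_i\in V_{k_i}$ and $\hat p_j\in V_{k_j}$, with
$$\|E\hat b_i-b\|_\infty\lesssim k_i^{-a},\qquad\|E\hat p_j-p\|_\infty\lesssim k_j^{-c}. \tag{13}$$

## 4. The estimator and proof of the theorem

The doubly robust estimator $\mathbb PH(\hat b_L,\hat p_L)$ already has bias $O(k_L^{-s})$, by (4) and (13). When $L$ is large, however, the product $\hat b_L\hat p_L$ is too noisy to evaluate at data points. We integrate its noisiest part against $\hat g$ instead.

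For $1\le i,j\le L$, let $u_i=\hat b_i-\hat b_{i-1}$ and $v_j=\hat p_j-\hat p_{j-1}$. With all sums restricted to this range, write $\hat b_L\hat p_L=S+W$, where
$$S=\hat b_0\hat p_L+(\hat b_L-\hat b_0)\hat p_0+\sum_{i+j\le\lambda L}u_iv_j,\qquad W=\sum_{i+j>\lambda L}u_iv_j.$$
Using a fresh copy of $\hat g$ and a fresh final block, define
$$\boxed{\ \hat\psi=\mathbb P\big[H(\hat b_L,\hat p_L)-H_1W(X)\big]+\int W\hat g.\ }$$

### Bias

By (3), (4) and independence,
$$E\hat\psi-\psi=\int(E\hat b_L-b)(E\hat p_L-p)g+\int EW\,(E\hat g-g).$$
The first integral is $O(k_L^{-s})$. By (13) and $a\le c$, each of the at most $L^2$ terms of $W$ satisfies
$$\|Eu_i\,Ev_j\|_\infty\lesssim k_i^{-a}k_j^{-c}\le k_0^{-s}q^{-a(i+j)}\le k_0^{-s}q^{-\lambda aL}.$$
By (10) and (9), the second integral is therefore at most a constant times
$$L^2k_0^{-\gamma}\,k_0^{-s}q^{-\lambda aL}\lesssim k_0^{-s}q^{-sL}=k_L^{-s}.$$
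Thus $|E\hat\psi-\psi|\lesssim k_L^{-s}\lesssim\varepsilon_n$.

### Variance

Let $u\in V_{k_i}$ and $v\in V_{k_j}$ be stable, and suppose $u$, $v$, $\hat g$ and the final block are independent. By (7), $\|u\|_*^2\lesssim q^i$ and $\|v\|_*^2\lesssim q^j$. Hence, for $l=1,2,3$,
$$\operatorname{Var}\mathbb P[H_l\,u(X)v(X)]\lesssim\frac{q^{i+j}}n,\qquad \operatorname{Var}\int uv\hat g\lesssim\frac{q^j}n. \tag{14}$$
The first bound follows from (5) and Lemma 1. For the second, Lemma 1 shows that $u\hat g$ is stable, and we apply it again with $F=u\hat g$, $G=v$ and $w=1$.

Now write
$$\hat\psi=\mathbb P\big[H_1S(X)+H_2\hat b_L(X)+H_3\hat p_L(X)+H_4\big]+\int\hat b_L\hat p_L\hat g-\int S\hat g$$
and expand $S$. The term $\mathbb PH_4$ has variance $O(1/n)$. Every other term has one of the two forms in (14), possibly with $u=1$ or $v=1$.

The sum over $i+j\le\lambda L$ contributes at most $2L^2$ terms, each of variance $O(q^{\lambda L}/n)$. The remaining seven terms each have variance $O(q^L/n)$. Adding standard deviations, and using $\lambda<1$ and (8),
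$$\sqrt{\operatorname{Var}\hat\psi}\lesssim\frac{q^{L/2}+L^2q^{\lambda L/2}}{\sqrt n}\lesssim\frac{q^{L/2}}{\sqrt n}\lesssim\varepsilon_n.$$

### Parts (a) and (b)

The bias and variance bounds prove the inequality in (a).

By construction, $\hat\psi$ is affine in the empirical measure of each non-pilot block. It is therefore the average of a single kernel over all choices of one observation per block. Averaging over permutations of the non-pilot observations turns it into a U-statistic of fixed order. By Jensen's inequality, this does not increase the mean squared error.

Part (b) follows from (a) by Markov's inequality.

### Part (c)

Here $s>1/2$, so $L=0$, $k_0=o(n)$ and $\hat\psi=\mathbb PH(\hat b_0,\hat p_0)$. By (7) and (13),
$$\delta:=\|\hat b_0-b\|_*+\|\hat p_0-p\|_*\lesssim k_0^{-a}+\sqrt{k_0/n}\to0.$$
Let $D=H(\hat b_0,\hat p_0)-H(b,p)$. The bias bound gives $E\,\mathbb PD=O(k_0^{-s})=o(n^{-1/2})$.

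Since $\hat b_0\hat p_0-bp=(\hat b_0-b)\hat p_0+b(\hat p_0-p)$, independence and (3) give $ED^2\lesssim\delta^2$. Conditioning on $\hat b_0,\hat p_0$, and using (4) and Lemma 1, we obtain
$$\operatorname{Var}\mathbb PD\lesssim\frac{ED^2}n+\operatorname{Var}\big\langle(\hat b_0-b)(\hat p_0-p),g\big\rangle\lesssim\frac{\delta^2}n.$$
The pilot event has probability tending to one. So, unconditionally and uniformly over the model,
$$\hat\psi=\mathbb PH(b,p)+o_P(n^{-1/2}).$$

Take the final block to be one half of the sample, and form all other blocks from the other half. Repeat with the halves exchanged. The average of the two estimators, weighted by the sizes of their final blocks, satisfies (c). $\blacksquare$

**Remarks on inference.** If one prefers not to compute $C$, the interval $\hat\psi\pm\varepsilon_n\log n$ has coverage tending uniformly to one. For $\beta<d/4$ it is still of smaller order than the intervals in Section 4.1.2 of [1], which lose a small power of $n$. Part (c) is the expansion from which [1] concludes regularity and, when $H(b,p)-\psi$ is the efficient influence function, efficiency.

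## 5. Comparison, credit and scope

**Why the proof is simpler.** Each main component of the arguments in [1, 3] is removed or replaced by an elementary step.

| In [1, 3] | Here |
|---|---|
| Influence functions of every order for a truncated functional | The first-order identity (4) |
| Bias expansions comparing true and estimated weighted projections | Fixed Lebesgue projections and the recursion (12) |
| Hoeffding decompositions and moments of products of kernels | Lemmas 1 and 2 |
| Hyperbolic truncation at each order from three upward | One splitting of one product |
| Rate-optimal preliminary estimates of $b,p,g$ | One crude pilot for $g$ |

The weaker condition (2) has the same source as the simplification. Our bias involves the error of the *means* of $\hat g$ and $\hat r$, which is $O(n^{-\gamma})$ when $\beta<d/4$. The earlier bounds involve the estimation error of $g$, of order $n^{-\gamma/(1+2\gamma)}$.

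**Credit.** Identity (4), the resolution $k_L$ and the idea of cutting along a hyperbola come from [1]. Such cuts are classical in approximation theory, notably in Smolyak's work. Using undersmoothed estimates from separate subsamples is due to Newey and Robins [5] and was developed in [6, 7]. The updates in Steps 2 and 3 are Richardson iterations, related to Tukey's "twicing". Estimating a Neumann series with independent factors is a standard Monte Carlo device. What I believe is new is their combination through the notion of stability, the resulting estimator, and condition (2).

**Scope.** The theorem is proved with a new estimator, and I make no claim about the particular U-statistic of [1]. The lower bound and asymptotic normality for $\beta<d/4$, both of which [1] quotes from other work, are neither used nor reproved. I do not claim that (2) is necessary.

## References

These are cited for credit and context. The proof uses no result from them.

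1. J. Robins, L. Li, E. Tchetgen and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* 2 (2008), 335–421.
2. J. Robins, E. Tchetgen Tchetgen, L. Li and A. van der Vaart. Semiparametric minimax rates. *Electronic Journal of Statistics* 3 (2009).
3. J. Robins, L. Li, R. Mukherjee, E. Tchetgen Tchetgen and A. van der Vaart. Minimax estimation of a functional on a structured high-dimensional model. *Annals of Statistics* 45 (2017).
4. L. Liu, R. Mukherjee, W. Newey and J. Robins. Semiparametric efficient empirical higher order influence function estimators. arXiv preprint, first version 2017.
5. W. Newey and J. Robins. Cross-fitting and fast remainder rates for semiparametric estimation. arXiv preprint, 2018.
6. S. McGrath and R. Mukherjee. Nuisance function tuning and sample splitting for optimal doubly robust estimation. arXiv preprint, first version 2022.
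7. A. McClean, S. Balakrishnan, E. Kennedy and L. Wasserman. Double cross-fit doubly robust estimators: beyond series regression. arXiv preprint, 2024.
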